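\documentclass[a4paper]{elsarticle}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{\mathrel{\triangleleft}}
\newcommand{\simu}{\preccurlyeq}
\newcommand\tr[1]{\langle #1\rangle}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}
\title{Bulking without Synchronisation:\\
A Short Proof of the Limit Product Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulking orders cellular automata by simulation up to rescaling. The limit
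product theorem of Delorme, Mazoyer, Ollinger and Theyssier states that the
finite Cartesian powers of a cellular automaton $\cA$ have a common upper
bound, computable from $\cA$, which is universal if and only if $\cA$ is. Their
proof rests on a reversible firing squad. We give a short proof from the
definitions, in which the firing squad is replaced by a twelve-state automaton
that counts up to two. It covers injective simulation as well as the mixed
simulation of the original statement.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

In \cite{bulking1,bulking2}, Delorme, Mazoyer, Ollinger and Theyssier classify
one-dimensional cellular automata (CA) by means of simulation quasi-orders,
extending the grouping order of \cite{MR}. Two of these, injective and mixed
simulation, have a greatest class, the universal CA. The present paper is about
the \emph{limit product} theorem \cite[Theorem~6.3]{bulking2}, which shows how
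much room there is below this class. From any CA $\cA$ one can construct a CA
$\cA_\infty$ such that, for mixed simulation:
\begin{itemize}
\item $\cA_\infty$ simulates every finite power $\cA\times\cdots\times\cA$;
\item $\cA_\infty$ is universal if and only if $\cA$ is.
\end{itemize}

The difficulty is that a single local rule has to carry states over arbitrarily
long distances, and badly formed configurations must not turn this ability into
extra computing power. In \cite{bulking2}, which contains the only proof we know
of, the transport obeys a global clock. The clock is built by running the
reversible firing squad of Imai and Morita \cite{IM} forwards and backwards,
under local checks that trigger a spreading state. One then analyses the
possible supports of a simulation, with a separate argument for clocks that
stop.

We build a different $\cA_\infty$, which has no global clock and no spreading
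state. It comes from two observations.
\begin{itemize}
\item If a universal CA has an autonomous layer which is not universal, then it
  stays universal when this layer is fixed to \emph{one} suitable
  configuration, periodic in space and in time. So only such configurations
  need to be well formed.
\item Well formed can simply mean that some marks are equally spaced. On a
  periodic orbit this is enforced by counting: if each gap always sees exactly
  one tick of a sliding ruler, then the length of each gap is the inverse of
  the density of ticks.
\end{itemize}

The first observation extends the two-state argument used for direct products
in \cite[Theorems~4.1 and~5.4]{bulking2}, and is similar in spirit to
irreducibility for cascade products \cite{KR}. We also keep from
\cite{bulking2} the idea of interleaving the copies of $\cA$ and moving their
states on tracks. Cycle lengths are a known obstruction to universality (see
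\cite{GMPT,mirage}), and Lemma~\ref{lm:normal} is known. We prove everything
that we use, so these references serve only as credit.

\paragraph{Overview of the paper}
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:top} establishes
three general lemmas about universal CA. Section~\ref{sec:limprod} defines
$\cA_\infty$ and proves the theorem. Section~\ref{sec:summary} compares the two
proofs.

\subsection{Definitions}
\label{sec:def}

We identify a CA $\cF$, of state set $S_\cF$, with its global map on
$S_\cF^\ZZ$, and we work up to renaming of states. We write $\cF^t$ for an
iterate, $\cF^{\times n}$ for a Cartesian power, and $\sigma$ for the shift
$\sigma(x)_z=x_{z+1}$. A state is \emph{quiescent} if the uniform configuration
in that state is fixed. A configuration $c$ is \emph{doubly periodic} for $\cF$
if $\sigma^N(c)=\cF^N(c)=c$ for some $N\geq1$.

Maps between state sets act cell by cell on words and configurations. A
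\emph{morphism} $h:\cF\to\cG$ is a map $S_\cF\to S_\cG$ with
$h\circ\cF=\cG\circ h$. A set $W\subseteq S_\cF$ is \emph{stable} if
$\cF(W^\ZZ)\subseteq W^\ZZ$, and it then defines a sub-automaton $\cF|W$. We
write $\cG\loc_m\cF$ if there are a stable set $W$ and a surjective morphism
$\pi:\cF|W\to\cG$, and $\cG\loc_i\cF$ if $\pi$ can be taken bijective.

For $m,T\geq1$ and $s\in\ZZ$, the CA $\cF^{\tr{m,T,s}}$ is the map
$\sigma^s\circ\cF^T$ read on the blocks $[mz,mz+m)$, $z\in\ZZ$. A
\emph{transform} is such an operation, possibly followed by taking the mirror
image. The \emph{grouping} $\cF^{[N]}$ is $\cF^{\tr{N,N,0}}$.

\begin{defn}[\cite{bulking2}]
Let $\loc$ be $\loc_i$ or $\loc_m$. We write $\cG\simu\cF$ if
$\cG^\alpha\loc\cF^\beta$ for some transforms $\alpha$ and $\beta$. The two
relations obtained are \emph{injective simulation} $\simu_i$ and \emph{mixed
simulation} $\simu_m$. A CA $\cF$ is \emph{universal} if $\cG\simu\cF$ for
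every $\cG$.
\end{defn}

One of the two choices is fixed throughout. The following formal properties
are immediate. The relation $\loc$ is transitive, contains $\loc_i$, and is
preserved when the same transform is applied to both sides. Transforms commute
with Cartesian products, the mirror commutes with $\tr{m,T,s}$ up to the sign
of $s$, and
\[
  \bigl(\cF^{\tr{m,T,s}}\bigr)^{\tr{m',T',s'}}=\cF^{\tr{mm',\,TT',\,sT'+ms'}}.
\]
Thus transforms are closed under composition, and each of them can be
\emph{completed to a grouping}: undo the mirror, if any, and follow
$\tr{m,T,s}$ by $\tr{T,m,-s}$. Any two transforms of a CA therefore have a
common transform, which makes $\simu$ transitive. In particular, a CA is
universal if and only if any one of its transforms is.

\section{Tools for the Tops of the Orders}
\label{sec:top}

This section does not depend on the construction. We put universality in a
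convenient form, and deduce two ways of ruling it out.

\subsection{A Normal Form}

The first assertion below is due to \cite{bulking1}. The second is the usual
binary encoding, as in \cite[Section~6.2]{bulking2}.

\begin{lm}
\label{lm:normal}
Let $\cF$ be universal. Then:
\begin{enumerate}
\item for every CA $\cV$ there is a transform $\beta$ with $\cV\loc\cF^\beta$;
\item there is a universal CA $\cU$ on $\{0,1\}$ with both states quiescent.
\end{enumerate}
\end{lm}
\begin{pf}
1. Let $\cV$ have radius $r\geq1$. Define $\cG$ with tracks $j=-r,\ldots,r$,
each holding states of $\cV$ or blanks. A step of $\cG$ applies $\sigma^j$ to
track $j$; then, in each cell without a blank, it replaces all $2r+1$ entries by
the value of the local rule of $\cV$ on them. Write $x_z$ on all tracks of cell
$Nz$, and blanks elsewhere. Tracks $0$ and $1$ are first aligned again at time
$N$, when track $j$ brings $x_{z+j}$ to cell $Nz$. Hence $\cV\loc_i\cG^{[N]}$
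for \emph{every} $N$. By universality $\cG^\alpha\loc\cF^\gamma$ for some
$\alpha,\gamma$. Completing $\alpha$ to a grouping gives
$\cV\loc\cG^{[N]}\loc\cF^\beta$ for some $N$ and $\beta$.

2. Encode the states of $\cF$ by distinct binary words
$110\,e_10\,e_20\cdots e_k0$ of the same length $\ell$. Two occurrences of
codewords cannot overlap. Let $r$ be the radius of $\cF$. Let $\cU$ rewrite,
according to $\cF$, each codeword that has $r$ consecutive codewords on each
side, and leave all other cells unchanged. Then $\cF\loc_i\cU^{\tr{\ell,1,0}}$,
and both uniform configurations are fixed.\qed
\end{pf}

\subsection{Bases and Fibres}

A morphism $h:\cF\to\cC$ exhibits $\cC$ as an autonomous layer of $\cF$. Fixing
this layer to a doubly periodic configuration leaves a CA.

\begin{defn}
Let $h:\cF\to\cC$ be a morphism and let $\sigma^N(c)=\cC^N(c)=c$. The
\emph{fibre} over $c$ is the restriction of $\cF^{[N]}$ to the stable set
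$\{w\in S_\cF^N:h(w)=c_0\cdots c_{N-1}\}$.
\end{defn}

Replacing $N$ by a multiple replaces the fibre by one of its groupings, so the
choice of $N$ does not matter for simulations.

\begin{lm}
\label{lm:fibre}
If $\cF$ is universal and $h:\cF\to\cC$ is a morphism, then $\cC$ is universal
or the fibre over some doubly periodic configuration is universal.
\end{lm}
\begin{pf}
Take $\cU$ from Lemma~\ref{lm:normal}. By the same lemma, after replacing $\cU$
by its mirror image if necessary, we have $\cU\loc\cG$ for some
$\cG=\cF^{\tr{m,T,s}}$, through a morphism $\pi:\cG|W\to\cU$. Note that $h$ is
also a morphism from $\cG$ to $\cC^{\tr{m,T,s}}$.

Suppose first that $\pi=\pi'\circ h$ on $W$ for some map $\pi'$ defined on
$h(W)$. Since $h(W)^\ZZ=h(W^\ZZ)$, the set $h(W)$ is stable for
$\cC^{\tr{m,T,s}}$, and $\pi'$ is a morphism onto $\cU$, bijective if $\pi$ is.
So $\cC$ is universal.

Otherwise there are $w_0,w_1\in W$ with
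\begin{equation}
\label{eq:pair}
  h(w_0)=h(w_1),\qquad \pi(w_0)=0,\qquad \pi(w_1)=1.
\end{equation}
Let $\varphi:W\to W$ be the action of $\cG$ on uniform configurations, and
choose a positive multiple $k$ of $m$ with $\varphi^{2k}=\varphi^k$. Applying
$\varphi^k$ to $w_0$ and $w_1$ preserves \eqref{eq:pair}, because $h$ and $\pi$
are morphisms and $0,1$ are quiescent. We may thus assume that
$\varphi^k(w_0)=w_0$. The configuration $c$ of $\cC$ obtained by repeating
$h(w_0)$ is then fixed by $\sigma^m$ and by $\sigma^{sk}\circ\cC^{Tk}$, hence by
$\sigma^N$ and $\cC^N$ for $N=Tk$.

Let $H=\{w\in S_\cF^m:h(w)=h(w_0)\}$. Both $H$ and $W\cap H$ are stable for
$\cG^k$, and $\pi$ is still onto when restricted to $W\cap H$, by
\eqref{eq:pair}. Hence $\cU^k\loc\cG^k|H$, and $\cG^k|H$ is universal. Its
transform by $\tr{N/m,1,-sk/m}$ is the fibre over $c$.\qed
\end{pf}

The fibres of the projection $\cF\times\cC\to\cC$ are groupings of $\cF$. By
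induction we recover the following part of \cite[Theorem~5.4]{bulking2}.

\begin{cor}
\label{cor:product}
If a finite Cartesian product is universal, so is one of its factors.
\end{cor}

\subsection{A Necessary Condition}

Say that $\cF$ has \emph{short cycles} if, for every doubly periodic $c$ and
every $p\geq1$, $\sigma^p(c)=c$ implies $\cF^p(c)=c$. Constant CA and products
of shifts have short cycles.

\begin{lm}
\label{lm:short}
A CA with short cycles is not universal.
\end{lm}
\begin{pf}
Define $\cV$ on $\{0,1,\#\}$ as follows. A cell in state $\#$ never changes.
Any other cell $z$ copies cell $z+1$, or cell $z+2$ if cell $z+1$ is in state
$\#$. Suppose that $\cF$ is universal and has short cycles. By
Lemma~\ref{lm:normal}, $\cV\loc\cF^\beta$ through some $\pi:W\to S_\cV$. Let $m$
be the block size of $\beta$.

The configuration $x$ obtained by repeating $\#10^m$ has spatial period $m+2$
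and lies on a cycle of $\cV$ of length exactly $m+1$. Lift $x$ to an element of
$W^\ZZ$ of spatial period $m+2$. Its orbit is finite, so it reaches some $y$
lying on a cycle of $\cF^\beta$. Seen as a configuration of $\cF$, $y$ has
spatial period $p=m(m+2)$, and some positive iterate of $\cF$ sends it to one
of its translates. It is therefore doubly periodic, so it is fixed by $\cF^p$,
and hence by $(\cF^\beta)^p$. Since $\pi(y)$ is on the cycle of $x$, it follows
that $m+1$ divides $p=(m+1)^2-1$, which is absurd.\qed
\end{pf}

\section{Limit Cartesian Product}
\label{sec:limprod}

The automaton $\cA_\infty$ has two layers. The \emph{control} layer does not
depend on $\cA$ and maintains a set of motionless \emph{gates}. The \emph{data}
layer moves states of $\cA$ in both directions and applies the local rule
whenever two of them cross at a gate.

\subsection{The Control Layer}

A cell $z$ of the control automaton $\cC$ holds a gate bit $g_z\in\{0,1\}$, a
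ruler bit $b_z\in\{0,1\}$ and a counter $a_z\in\{0,1,2\}$. We call $z$ a gate
when $g_z=1$. With primes denoting the next configuration, the rule is
\[
  b'_z=b_{z+1},\qquad
  a'_{z+1}=\min\bigl(2,\;b_z+(1-g_z)a_z\bigr),\qquad
  g'_z=\begin{cases}g_z&\text{if }a_z=1,\\0&\text{otherwise.}\end{cases}
\]
So the ruler slides to the left, while the counters travel to the right and add
up the ruler bits they meet. A gate resets the counters, and it disappears as
soon as it receives a count other than $1$.

\begin{lm}
\label{lm:control}
The automaton $\cC$ has the following properties:
\begin{enumerate}
\item along a doubly periodic orbit, the set of gates is constant, and it is
  either empty or of the form $z_0+n\ZZ$ with $n\geq1$;
\item for each $n\geq1$, some doubly periodic configuration has $n\ZZ$ as its
  set of gates;
\item $\cC$ has short cycles.
\end{enumerate}
\end{lm}
\begin{pf}
Write $b$ for the ruler at time $0$ and $a(t)$ for the counters at time $t$. Let
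$d\geq1$. If $z$ is always a gate and $z+1,\ldots,z+d-1$ never are, then
following the counter that leaves $z$ at time $t\geq0$ gives
\begin{equation}
\label{eq:count}
  a_{z+d}(t+d)=\min\Bigl(2,\ \sum_{j=0}^{d-1}b_{z+t+2j}\Bigr).
\end{equation}

1. Gates are never created, so none is destroyed along a cycle. Hence every
gate always receives the count $1$. If $z$ and $z+d$ are consecutive gates, the
sum in \eqref{eq:count} thus equals $1$ for all $t$. Adding these equalities
for $0\leq t<p$, where $p$ is a spatial period, we get
\[
  d\,(b_0+\cdots+b_{p-1})=p.
\]
So all gaps have the same length.

2. Put gates on $n\ZZ$, set the counters to $0$, and let $b_z=1$ exactly when
$z\bmod 2n\in\{0,1\}$. For $d=n$, every sum in \eqref{eq:count} equals $1$. If
we run the ruler and the counters with the gates held in place, every gate
therefore receives $1$ from time $n$ on. From that time this evolution is a true
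orbit of $\cC$. It has spatial period $2n$, so it ends in a cycle.

3. Consider a doubly periodic orbit of spatial period $p$. The gates are
constant and the ruler has temporal period $p$. If there are gates, apply
\eqref{eq:count} to each cell and the nearest gate strictly to its left. The
counters are eventually $p$-periodic in time, hence $p$-periodic since the
orbit is a cycle. If there is no gate, each sequence $t\mapsto a_{z+t}(t)$ is
non-decreasing and periodic, hence constant. The counters are then simply
shifted, and again have temporal period $p$.\qed
\end{pf}

\subsection{The Data Layer}

Let $\cA$ be any CA. Some iterate of $\cA$ has a quiescent state. If $r\geq1$
is a radius of this iterate, its transform by $\tr{2r,1,r}$ has neighbourhood
$\{0,1\}$. These operations are effective and do not change the simulation
class of any $\cA^{\times n}$. We may therefore assume that $\cA$ has state set
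$S$ and satisfies
\[
  \cA(x)_z=f(x_z,x_{z+1}),\qquad f(q,q)=q\ \text{ for some }q\in S.
\]

\begin{defn}
The CA $\cA_\infty$ has state set $S_\cC\times S\times S$. Its first component
evolves as $\cC$. The two others, the tracks $R$ and $L$, evolve by
\[
  (R'_z,\,L'_{z-1})=
  \begin{cases}
    (R_{z-1},\,L_z)&\text{if }g_z=0,\\
    \bigl(f(R_{z-1},L_z),\,f(R_{z-1},L_z)\bigr)&\text{if }g_z=1.
  \end{cases}
\]
\end{defn}

A gate $z$ should be pictured on the border between cells $z-1$ and $z$. When
the gates are equally spaced, the data split into families that never interact
(Figure~\ref{fig:gates}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.45]
  \clip (-1.5,0) rectangle (13.5,7);
  \foreach \i in {-9,...,21} {
    \draw[gray!40] (\i+.5,0) -- +(8,8);
    \draw[gray!40] (\i+.5,0) -- +(-8,8);}
  \foreach \i in {0,3,6,9,12} \draw[dashed] (\i,0) -- (\i,8);
  \foreach \i in {-6,0,6,12,18} {
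    \draw[very thick] (\i-1.5,0) -- +(8,8);
    \draw[very thick] (\i+1.5,0) -- +(-8,8);}
  \foreach \i in {0,6,12} \fill (\i,1.5) circle (.25);
  \foreach \i in {3,9} \fill (\i,4.5) circle (.25);
\end{tikzpicture}
\caption{The data layer with gates (dashed) three cells apart; time runs
upwards. One of the six families is drawn in bold, with a dot at each
application of $f$.}
\label{fig:gates}
\end{figure}

Depending on how it is cut into blocks, a family behaves as one of two CA, $\cP$
or $\cQ$. Both have state set $S^2$ and neighbourhood $\{0,1\}$, and their local
rules are
\begin{align*}
  \cP:\quad (x_0,y_0),(x_1,y_1)&\mapsto\bigl(f(y_0,x_1),\,f(y_0,x_1)\bigr),\\
  \cQ:\quad (x_0,y_0),(x_1,y_1)&\mapsto\bigl(f(x_0,y_0),\,f(x_1,y_1)\bigr).
\end{align*}

\begin{lm}
\label{lm:data}
Let $c$ be doubly periodic for $\cC$, and consider the fibre over $c$ of the
projection $\cA_\infty\to\cC$.
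\begin{enumerate}
\item If $c$ has no gate, the fibre is a transform of $\sigma^{-1}\times\sigma$.
\item If its set of gates is $z_0+n\ZZ$, the fibre is a transform of a product
  of $2n$ factors, each equal to $\cP$ or $\cQ$. When $z_0=0$, at least $n$ of
  them are $\cP$.
\end{enumerate}
\end{lm}
\begin{pf}
The gates are constant along the orbit of $c$, so the data evolve under one
fixed map $D$ of $(S^2)^\ZZ$. The fibre is $D^N$ read on blocks of length $N$.
Without gates, $D=\sigma^{-1}\times\sigma$.

In the second case $D$ commutes with $\sigma^n$. Let $\cE$ be the CA obtained
by reading $\sigma^n\circ D^n$ on blocks of length $2n$. Taking $N=2nM$, the
fibre is $\cE^{\tr{M,2M,-M}}$. It remains to split $\cE$.

For $z\in\{z_0,z_0+n\}$ and $0\leq k<n$, consider the family of entries
\[
  u_j=R_{z+2nj-1-k},\qquad v_j=L_{z+2nj+k}\qquad(j\in\ZZ).
\]
These $2n$ families partition the two tracks. During $n$ steps of $D$, the
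entries $u_j$ and $v_j$ each pass exactly one gate, namely $z+2nj$, and they do
so together, at step $k+1$. Both become $f(u_j,v_j)$. They travel $n$ cells to
the right and to the left respectively, so $\sigma^n$ then brings them to the
initial positions of $u_j$ and $v_{j-1}$. Thus $\cE$ acts on each family
separately, by
\[
  u'_j=v'_{j-1}=f(u_j,v_j).
\]
The entries of a family occur in the order $\ldots,u_j,v_j,u_{j+1},\ldots$, with
spatial period $2n$. So the successive blocks contain either the pairs
$(u_j,v_j)$, on which the rule is $\cQ$, or the pairs $(v_j,u_{j+1})$, on which
it is $\cP$. The latter holds for the $n$ families with $z=0$, since a block
boundary then separates $u_j$ from $v_j$.\qed
\end{pf}

\begin{lm}
\label{lm:pq}
We have $\cA\loc_i\cP$. If $\cP$ or $\cQ$ is universal, then so is $\cA$.
\end{lm}
\begin{pf}
All outputs of $\cP$ lie in the diagonal of $S^2$, and $\cP$ restricted to the
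diagonal is $\cA$. This proves $\cA\loc_i\cP$. It also shows that the indicator
function of $x\neq y$ is a morphism from $\cP$ to the constant CA $0$ on
$\{0,1\}$, and that its only fibre is $\cA$, up to grouping.

The map $f:S^2\to S$ is a morphism from $\cQ$ to $\cA$. Its fibres are constant
CA, because the image of a configuration under $\cQ$ depends only on its image
under this morphism.

Constant CA are not universal, by Lemma~\ref{lm:short}. In both cases the
conclusion follows from Lemma~\ref{lm:fibre}.\qed
\end{pf}

\subsection{The Limit Product Theorem}

It remains to put the two layers together.

\begin{thm}
\label{thm:limprod}
From any CA $\cA$ one can compute a CA $\cA_\infty$ such that, for $\simu$ equal
to either $\simu_i$ or $\simu_m$:
\begin{itemize}
\item $\cA^{\times n}\simu\cA_\infty$ for all $n\geq1$;
\item $\cA_\infty$ is $\simu$-universal if and only if $\cA$ is
  $\simu$-universal.
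\end{itemize}
\end{thm}
\begin{pf}
Given $n$, Lemma~\ref{lm:control} provides a doubly periodic configuration of
$\cC$ with gates $n\ZZ$. The fibre over it is a sub-automaton of a grouping of
$\cA_\infty$. By Lemma~\ref{lm:data}, it is a transform of a product of copies
of $\cP$ and $\cQ$ with at least $n$ factors $\cP$. Restrict $n$ such factors to
the diagonal, and all the others to the quiescent state $(q,q)$. This
sub-automaton is $\cA^{\times n}$, so $\cA^{\times n}\simu\cA_\infty$. In
particular, $\cA_\infty$ is universal if $\cA$ is.

Conversely, suppose that $\cA_\infty$ is universal. By Lemmas~\ref{lm:control}
and~\ref{lm:short}, $\cC$ is not universal, so some fibre is, by
Lemma~\ref{lm:fibre}. This fibre is not a transform of
$\sigma^{-1}\times\sigma$, which has short cycles. By Lemmas~\ref{lm:control}
and~\ref{lm:data}, it is therefore a transform of a product of copies of $\cP$
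and $\cQ$. By Corollary~\ref{cor:product}, $\cP$ or $\cQ$ is universal, and by
Lemma~\ref{lm:pq} so is $\cA$.\qed
\end{pf}

\section{Summary of Results}
\label{sec:summary}

Theorem~\ref{thm:limprod} gives both conclusions of
\cite[Theorem~6.3]{bulking2}, with an effective construction, and extends them
to injective simulation. For a CA with neighbourhood $\{0,1\}$, state set $S$
and a quiescent state, $\cA_\infty$ has radius $1$ and $12|S|^2$ states. The
table shows what takes the place of each part of the earlier proof.

\begin{center}
\small
\begin{tabular}{p{.17\textwidth}p{.37\textwidth}p{.33\textwidth}}
\hline
 & Proof in \cite{bulking2} & Present proof\\
\hline
Control & two copies of a reversible firing squad \cite{IM}, a direction bit and
  a counter modulo $3$ & one explicit rule on twelve states\\[3pt]
Transport & five phases driven by a global flag & two opposite shifts\\[3pt]
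Badly formed configurations & local checks, a spreading state, irreducibility of
  supports, and a separate case for stopped clocks & reduction to one periodic
  orbit, then an average over one period\\[3pt]
Products & a separate theorem & a special case of Lemma~\ref{lm:fibre}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{9}

\bibitem{bulking1}
M.~Delorme, J.~Mazoyer, N.~Ollinger, G.~Theyssier,
Bulking I: an abstract theory of bulking,
Theoret. Comput. Sci. 412 (2011) 3866--3880.

\bibitem{bulking2}
M.~Delorme, J.~Mazoyer, N.~Ollinger, G.~Theyssier,
Bulking II: classifications of cellular automata,
Theoret. Comput. Sci. 412 (2011) 3881--3905.
Numbering follows arXiv:1001.5471.

\bibitem{GMPT}
E.~Goles, P.~Montealegre, K.~Perrot, G.~Theyssier,
On the complexity of two-dimensional signed majority cellular automata,
J. Comput. System Sci. 91 (2018) 1--32.

\bibitem{IM}
K.~Imai, K.~Morita,
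Firing squad synchronization problem in reversible cellular automata,
Theoret. Comput. Sci. 165 (1996) 475--482.

\bibitem{KR}
K.~Krohn, J.~Rhodes,
Algebraic theory of machines I: prime decomposition theorem for finite
semigroups and machines,
Trans. Amer. Math. Soc. 116 (1965) 450--464.

\bibitem{MR}
J.~Mazoyer, I.~Rapaport,
Inducing an order on cellular automata by a grouping operation,
Discrete Appl. Math. 91 (1999) 177--196.

\bibitem{mirage}
G.~Theyssier,
The mirage of universality in cellular automata,
arXiv:2112.01090 (2021).

\end{thebibliography}

\end{document}
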